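\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hf}{\tfrac12}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Zagier's twelfth example in every odd rank]{Zagier's Twelfth Example and Its Dual in Every Odd Rank: A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goswami, and also Shi and Wang, proved that the two Nahm sums dual to
Zagier's twelfth rank-three example are modular. We place the matrix of that
example in a family $M_s(a)$, of arbitrary odd rank $2s+1$ and with a rational
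parameter $a$, and solve Nahm's problem completely for these matrices and
their inverses, with no restriction on the linear term. Modularity forces
$a=2$, $1$ or $\frac12$, and there are then exactly two, seven or three
modular linear terms. Zagier's duality holds throughout the family. In
particular the two known sums are the only modular ones for their matrix, and
they are the first members of two explicit sequences of modular Nahm sums of
ranks $3,5,7,\dots$. The evaluations come from a transfer formula for dual Nahm
sums that holds in every rank. The converse uses the arithmetic of a tower of
nested square roots and, in one case, a $13$-adic estimate for the whole
asymptotic expansion at $q=1$.
\end{abstract}

\subjclass[2020]{11F03, 11P84, 33D15}
\keywords{Nahm sums, Zagier duality, theta functions, radial asymptotics}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

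\subsection{Nahm's problem and Zagier's twelfth example}
Write $q=e^{2\pi i\tau}$ and $(x)_n=(x;q)_n=\prod_{k=0}^{n-1}(1-xq^k)$, and put
$(q)_n=\prod_i(q)_{n_i}$ when $n$ is a vector. Let $A\in\Q^{r\times r}$ be
symmetric and positive definite, and let $B\in\Q^r$. The Nahm sum of $(A,B)$ and
its dual are
\[
\NN_A(B)=\sum_{n\in\Z_{\ge0}^r}\frac{q^{\frac12n^TAn+B^Tn}}{(q)_n},\qquad
\NN_A^*(B)=\sum_{n\in\Z_{\ge0}^r}\frac{q^{\frac12(n+B)^TA^{-1}(n+B)}}{(q)_n}.
\]
Thus $\NN_A^*(B)$ is a power of $q$ times $\NN_{A^{-1}}(A^{-1}B)$. We call a
series $f$ \emph{modular} if, for some $C\in\Q$, the function $q^Cf$ is
invariant under a subgroup of finite index in $\mathrm{SL}_2(\Z)$ and is
meromorphic at the cusps. Nahm's problem is to list the modular Nahm sums.
Zagier \cite{Zagier} solved it in rank one, tabulated examples in ranks two and
three, and suggested that $\NN^*_A(B)$ should be modular whenever $\NN_A(B)$ is.
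This suggestion fails in general, as Wang showed (see the account in \cite{SW}).

The twelfth rank-three example, whose modularity is proved in \cite{Wang}, is
\begin{equation}\label{eq:ex12}
A=\begin{pmatrix}8&4&1\\4&3&0\\1&0&1\end{pmatrix},\qquad
B=(2t,\,t-\hf,\,\hf)^T\quad(t=0,1).
\end{equation}
Up to a power of $q$ and the substitution $q\mapsto q^5$, its duals are the
series $\FF_0,\FF_1$ of Goswami \cite{Goswami}. His main theorem writes each as a
sum of three products, as conjectured by Shi and Wang. The current version of
\cite{SW} contains another proof and settles all the other duals in Zagier's
table. These results concern individual linear terms in rank three. We determine
all modular linear terms, in a family of unbounded rank that contains
\eqref{eq:ex12}.

\subsection{The lifting method}
We split one summation index as $2i+j$ and add an index $k$ coupled to $i$.
This \emph{lift} raises the rank by two, and it turns the Rogers--Ramanujan sums
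into \eqref{eq:ex12}. Three facts drive the proofs.
\begin{itemize}
\item[\textbf{G1.}] In every rank, the dual of a lifted sum is the dual of the
original sum with a unary theta series inserted (Theorem~\ref{thm:transfer}).
\item[\textbf{G2.}] The expansions at $q=1$ give the same necessary conditions
for a sum and for its dual to be modular (Proposition~\ref{prop:conditions}).
\item[\textbf{G3.}] Repeated lifting adjoins nested square roots to the solution
of Nahm's equations. Their arithmetic reduces the classification in every rank to
ranks three and five (Proposition~\ref{prop:descent}).
\end{itemize}

\subsection{Application: the classification in every odd rank}
Fix $s\ge1$ and $a\in\Q$. In the variables $n=(i_s,j_s,k_s,\dots,j_1,k_1)$ define
linear forms $i_{l-1}=2i_l+j_l$ for $l=s,\dots,1$. Define the symmetric matrix
$M_s(a)$ by
\begin{equation}\label{eq:M}
n^TM_s(a)\,n=a\,i_0^2+\sum_{l=1}^s\bigl(j_l^2+k_l^2+2i_lk_l\bigr).
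\end{equation}
It is positive definite exactly when $a>s/(s+2)$. Every $B\in\Q^{2s+1}$ has unique
rational coordinates $x,y_l,\beta_l$ such that
\begin{equation}\label{eq:B}
B^Tn=x\,i_0+\sum_{l=1}^s\bigl((y_l-\hf)j_l+(\beta_l+\hf)k_l\bigr).
\end{equation}
We abbreviate $y=y_1$ and $\beta=\beta_1$. For $s=1$,
\[
M_1(a)=\begin{pmatrix}4a&2a&1\\2a&a+1&0\\1&0&1\end{pmatrix},\qquad
B=(2x,\;x+y-\hf,\;\beta+\hf)^T,
\]
so \eqref{eq:ex12} is the case $a=2$, $(x,y,\beta)=(t,0,0)$.

\begin{theorem}[Complete classification]\label{thm:main}
Let $s\ge1$, let $a>s/(s+2)$ be rational, and let $B\in\Q^{2s+1}$. The following
are equivalent.
\begin{enumerate}
\item[(i)] The dual sum $\NN^*_{M_s(a)}(B)$ is modular.
\item[(ii)] The sum $\NN_{M_s(a)}(B)$ is modular.
\item[(iii)] One has $y_l=\beta_l=0$ for all $l\ge2$, and $a$ and $(x,y,\beta)$
occur in the following table.
\end{enumerate}
\begin{center}
\begin{tabular}{cl}
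\toprule
$a$&$(x,y,\beta)$\\
\midrule
$2$&$(0,0,0),\ (1,0,0)$\\[2pt]
$1$&$(0,0,0),\ (\pm\hf,0,0),\ (0,\hf,0),\ (1,\hf,0),\ (0,\hf,-\hf),\ (1,\hf,\hf)$\\[2pt]
$\hf$&$(0,0,0),\ (\hf,0,0),\ (\hf,-1,0)$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

The first two rows occur for every $s$. The last is positive definite only for
$s=1$.

To evaluate the first row, let $J_m=(q^m;q^m)_\infty$ and
$J_{b,m}=(q^b,q^{m-b},q^m;q^m)_\infty$. For $\varepsilon\in\{0,1\}$ define the
lattice theta series
\[
\Theta_{s,\varepsilon}=\sum_{\mu\in\Z^s+(\varepsilon/2,0,\dots,0)}
\ \prod_{l=1}^s q^{\frac{(4\mu_1+5\mu_2+\dots+(l+3)\mu_l)^2}{4(l+3)(l+4)}}.
\]
Let $\FF_{s,x}$ be $\NN^*_{M_s(2)}(B)$ with all $y_l=\beta_l=0$.

\begin{theorem}[The dual of the twelfth example in rank $2s+1$]\label{thm:explicit}
For every $s\ge1$,
\begin{align*}
\FF_{s,0}&=\frac{q^{s/8}J_2^s}{J_1^{2s+1}J_{20}}
\Bigl(J_{2,10}J_{6,20}\,\Theta_{s,1}+q^{1/4}J_{3,10}J_{4,20}\,\Theta_{s,0}\Bigr),\\
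\FF_{s,1}&=\frac{q^{s/8}J_2^s}{J_1^{2s+1}J_{20}}
\Bigl(q^{1/4}J_{1,10}J_{8,20}\,\Theta_{s,0}+q\,J_{4,10}J_{2,20}\,\Theta_{s,1}\Bigr).
\end{align*}
The functions $q^{-s/8-1/40}\FF_{s,0}$ and $q^{-s/8-9/40}\FF_{s,1}$ are modular
functions.
\end{theorem}

For $s=1$ these are two-term formulas for the series whose three-term
$5$-dissections are given in \cite[Theorem~1.1]{Goswami}. We neither use nor
rederive those dissections.

\subsection{Earlier work and cited results}
The idea of lifting a Nahm sum and then dualizing it is due to Cao and Wang (see
\cite{CW}), whose lift is different and raises the rank by one. Shi and Wang
\cite{SW} also reduce $\FF_0,\FF_1$ to theta functions and classical single sums.
The matrix $M_1(1)$ occurs in Zagier's table too, and we claim no novelty for the
individual rank-three evaluations; short proofs are included for completeness.
We share with \cite{Goswami} the systematic use of contiguous relations.

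Classification through the expansion at $q=1$ goes back to Zagier \cite{Zagier}
and to Vlasenko and Zwegers \cite{VZ}. Hakimoglu-Brown has classified the modular
Nahm sums of rank two \cite{HB2}. His classification of double sums with unequal
steps \cite{HBsym} covers the slice $s=1$, $\beta=0$ of the equivalence of (ii) and
(iii). In rank three he proves finiteness outside two exceptional families
\cite{HB3}, leaving Zagier's twelfth example in a finite remainder that is not
enumerated. The cyclotomic condition in Proposition~\ref{prop:conditions} is
\cite[Lemma~2.3]{HB3}.

Besides classical identities, we rely on the expansion of \cite{VZ}, the torsion
theorem of \cite{CGZ}, and the unbounded denominators theorem \cite{CDT}. Each is
stated where it is used.

\subsection{Outline}
Section~\ref{sec:prelim} collects identities, and Section~\ref{sec:general}
develops the general framework. Section~\ref{sec:modular} proves
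Theorem~\ref{thm:explicit} and shows that (iii) implies (i) and (ii).
Sections~\ref{sec:point}--\ref{sec:five} prove the converse.
Section~\ref{sec:consequences} records two consequences.

\section{Auxiliary identities}\label{sec:prelim}

It suffices to prove $q$-series identities for $0<q<1$, where all the
rearrangements below involve absolutely convergent series. We use Euler's
identities
\[
\sum_{n\ge0}\frac{z^n}{(q)_n}=\frac1{(z)_\infty},\qquad
\sum_{n\ge0}\frac{q^{\binom n2}z^n}{(q)_n}=(-z)_\infty
\]
and the finite form $(-z)_n=\sum_l\qb nl q^{\binom l2}z^l$ without comment.
The theta series of a coset of a positive-definite rational lattice of rank $s$
is a modular form of weight $s/2$. Modularity is preserved by
$\tau\mapsto c\tau+d$ for $c,d\in\Q$ with $c>0$.

The rank-one sums $\NN_{(a)}(x)$ and $\NN^*_{(a)}(x)$ are modular for
\begin{equation}\label{eq:seven}
(a,x)=(2,0),\ (2,1),\ (1,0),\ (1,\pm\hf),\ (\hf,0),\ (\hf,\hf),
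\end{equation}
since this list of Zagier \cite{Zagier} is stable under duality. With
$\mathcal R_b=J_{b,10}J_{10-2b,20}/(J_1J_{20})$, four identities of Rogers
\cite[(98), (94), (99), (96)]{Slater} read
\begin{equation}\label{eq:rogers}
\sum_{n\ge0}\frac{q^{n^2}}{(q)_{2n}}=\mathcal R_2,\quad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q)_{2n+1}}=\mathcal R_3,\quad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q)_{2n}}=\mathcal R_1,\quad
\sum_{n\ge0}\frac{q^{n^2+2n}}{(q)_{2n+1}}=\mathcal R_4.
\end{equation}
They become modular functions on multiplication by $q^{-1/40}$, $q^{9/40}$,
$q^{1/40}$ and $q^{31/40}$ respectively.

Cancelling $1-q^{n_j}$ against $(q)_{n_j}$ gives the contiguous relation
\cite[Theorem~3.1]{Goswami}
\begin{equation}\label{eq:contig}
\NN_A(B)-\NN_A(B+e_j)=q^{B_j+A_{jj}/2}\,\NN_A(B+Ae_j).
\end{equation}
Applied to $(A^{-1},A^{-1}B)$, it becomes
\begin{equation}\label{eq:contigdual}
\NN^*_A(B)-\NN^*_A(B+e_j)=q^{-B_j-A_{jj}/2}\,\NN^*_A(B+Ae_j).
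\end{equation}

\section{The general lifting framework}\label{sec:general}

\subsection{The lift}
Write vectors in $\Q^r$ as $n=(n_1,n')$. For $\tilde n=(i,j,k,n')$ put
$\Pi\tilde n=(2i+j,n')$. The \emph{lift} $(\tilde A,\tilde B)$ of $(A,B)$ is
defined by
\[
\tilde n^T\tilde A\tilde n=(\Pi\tilde n)^TA(\Pi\tilde n)+j^2+k^2+2ik,\qquad
\tilde B^T\tilde n=B^T\Pi\tilde n-\hf j+\hf k .
\]
So $M_s(a)$ is the lift of $M_{s-1}(a)$, where $M_0(a)=(a)$, and the lifted
vectors are those with $y_s=\beta_s=0$.

\begin{lemma}\label{lem:lift}
The matrix $\tilde A$ is positive definite if and only if $A$ is positive definite
and $\kappa:=3-(A^{-1})_{11}>0$. In that case, for each integer $\sigma\ge0$,
\begin{equation}\label{eq:binomial}
\NN_{\tilde A}(\tilde B-\sigma e_2)=(-q)_\infty\sum_{l=0}^\sigma\qb\sigma l
q^{\binom l2-\sigma l+A_{11}l^2/2+B_1l}\,\NN_A(B+lAe_1).
\end{equation}
In particular $\NN_{\tilde A}(\tilde B)=(-q)_\infty\NN_A(B)$.
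\end{lemma}

\begin{proof}
Taking $j=i=-k$ shows that $A$ must be positive definite. Minimizing over $k$ and
$n'$ then leaves the form $(2i+j)^2/\alpha+j^2-i^2$, where $\alpha=(A^{-1})_{11}$.
Its determinant is $\kappa/\alpha$, which proves the first claim.

On the left of \eqref{eq:binomial}, the sum over $k$ is $(-q)_\infty/(-q)_i$. Now
collect terms according to $n_1=2i+j$, using
\[
\sum_{i,j\ge0}\frac{q^{\binom j2-\sigma j}z^{2i+j}}{(q^2;q^2)_i(q)_j}
=\frac{(-zq^{-\sigma})_\infty}{(z^2;q^2)_\infty}
=\frac1{(z)_\infty}\sum_{l=0}^\sigma\qb\sigma l q^{\binom l2-\sigma l}z^l .\qedhere
\]
\end{proof}

\subsection{The transfer formula for dual sums}

\begin{lemma}\label{lem:fibre}
Put $E(i,j,k)=\binom j2-\binom i2+ik$. For every $m\in\Z$,
\[
\sum_{\substack{i,j,k\ge0\\ j+2k-2i=m}}\frac{q^{E(i,j,k)}}{(q)_i(q)_j(q)_k}
=\frac{(-q)_\infty}{(q)_\infty}\sum_{n\ge0}\frac{q^{(3n^2+n)/2+mn}}{(q)_n}.
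\]
\end{lemma}

\begin{proof}
Fix $j\equiv m\pmod2$, so that $k=i+(m-j)/2$, and put $c=q^{1+(m-j)/2}$. Then
$1/(q)_k=(cq^i)_\infty/(q)_\infty$, and the right side vanishes when $k<0$. Apart
from the factor $q^{\binom j2}/((q)_j(q)_\infty)$, the sum over $i$ is
\[
\sum_{i\ge0}\frac{q^{\binom i2}c^i(cq^i)_\infty}{(q)_i}
=\sum_{t\ge0}q^{\binom t2}c^t\sum_{i+i'=t}\frac{(-1)^{i'}}{(q)_i(q)_{i'}}
=\sum_{n\ge0}\frac{q^{2n^2+n+(m-j)n}}{(q^2;q^2)_n},
\]
because $(z)_\infty(-z)_\infty=(z^2;q^2)_\infty$. Since $(q^{-n})_\infty=0$, the
sum over $j$ is
\[
\sum_{j\equiv m\ (2)}\frac{q^{\binom j2-jn}}{(q)_j}=\hf(-q^{-n})_\infty
=q^{-n(n+1)/2}(-q)_n(-q)_\infty .\qedhere
\]
\end{proof}

Write $\nu=\nu(n)=A^{-1}(n+B)$. For a bounded function $\chi$ on $\Q/\Z$ set
\[
\NN^*_A(B;\chi)=\sum_{n\in\Z_{\ge0}^r}\chi(\nu_1)\,\frac{q^{\frac12\nu^TA\nu}}{(q)_n},
\qquad\text{so that}\quad\NN^*_A(B;1)=\NN_A^*(B).
\]

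\begin{theorem}[Transfer formula]\label{thm:transfer}
Let $A$ be positive definite with $\kappa=3-(A^{-1})_{11}>0$. For all $B$ and $\chi$,
\[
\NN^*_{\tilde A}(\tilde B;\chi)=q^{1/8}\frac{(-q)_\infty}{(q)_\infty}\,
\NN^*_A(B;\chi'),\qquad
\chi'(t)=\sum_{\rho:\ \kappa\rho+t\in\Z+\frac12}\chi(\hf-2\rho)\,q^{\kappa\rho^2/2}.
\]
Moreover $(\tilde A^{-1})_{11}=4/\kappa-1$.
\end{theorem}

\begin{proof}
Given $\tilde n=(i,j,k,n')$, let $m=j+2k-2i$. Choose any integer $n_1$, let
$\nu=\nu(n_1,n')$, and put
\[
\rho=\frac{m+3n_1+\frac12-\nu_1}{\kappa},\qquad\lambda=n_1-\rho,\qquad
u=\nu-\rho A^{-1}e_1 .
\]
Then $u_1=m+\frac12+3\lambda$ and $Au=(\lambda,n')+B$. The vector
\begin{equation}\label{eq:nutilde}
\tilde\nu=\bigl(k-i+\hf+2\lambda,\ j-\hf-\lambda,\ i-2\lambda,\ u'\bigr)
\end{equation}
satisfies $\Pi\tilde\nu=u$, and hence
\[
\tilde A\tilde\nu=\Pi^TAu+(\tilde\nu_3,\tilde\nu_2,\tilde\nu_1+\tilde\nu_3,0)
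=\tilde n+\tilde B .
\]
So $\tilde\nu=\tilde A^{-1}(\tilde n+\tilde B)$. The coefficient of $i$ in
$\tilde\nu_1$ is $4/\kappa-1$, and $\tilde\nu_1\equiv\frac12-2\rho\pmod\Z$. Next,
\begin{align*}
u^TAu&=\nu^TA\nu-(2m+1+6n_1)\rho+(\kappa+3)\rho^2,\\
\tilde\nu_2^2+\tilde\nu_3^2+2\tilde\nu_1\tilde\nu_3
&=2E(i,j,k)+\tfrac14-(2m+1)\lambda-3\lambda^2 .
\end{align*}
Adding these gives
\begin{equation}\label{eq:exponent}
\hf\tilde\nu^T\tilde A\tilde\nu-E(i,j,k)+\frac{3n_1^2+n_1}2+mn_1
=\tfrac18+\hf\nu^TA\nu+\hf\kappa\rho^2 .
\end{equation}
The choice $n_1=0$ shows that $\frac12\tilde\nu^T\tilde A\tilde\nu-E$ and
$\tilde\nu_1\bmod\Z$ depend only on $(m,n')$. We may therefore sum over $(i,j,k)$
at fixed $(m,n')$ by Lemma~\ref{lem:fibre}, calling the new index $n_1$. The
resulting exponent is \eqref{eq:exponent}. At fixed $(n_1,n')$, the sum over
$m\in\Z$ is the sum over $\rho$ that defines $\chi'(\nu_1)$.
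\end{proof}

\begin{corollary}\label{cor:integral}
Suppose also that the first row of $A^{-1}$ is integral. Then
$\NN^*_{\tilde A}(\tilde B)/\NN^*_A(B)$ is modular and depends on $B$ only through
$(A^{-1}B)_1\bmod\Z$. If $(A^{-1})_{11}=1$, then the first row of $\tilde A^{-1}$
is again integral with first entry $1$.
\end{corollary}

\begin{proof}
Here $\nu_1\bmod\Z$ is constant. The quotient is thus
$q^{1/8}\eta(2\tau)/\eta(\tau)^2$ times a unary theta series. If $\kappa=2$, then
\eqref{eq:nutilde} with $n_1=0$ gives $\tilde\nu_1=i-j-k+\nu_1(0,n')$.
\end{proof}

\subsection{Radial expansions}
Nahm's equations $1-z_i=\prod_jz_j^{A_{ij}}$ have a unique solution
$z\in(0,1)^r$, the \emph{Nahm point}, and it is algebraic. By
\cite[Theorem~2.3]{VZ}, for $q=e^{-h}$ and $h\downarrow0$,
\[
\NN_A(B)\sim c\,e^{\Lambda/h}z^B\Bigl(1+\sum_{k\ge1}c_k(B)h^k\Bigr).
\]
Here $z^B=\prod_iz_i^{B_i}$, the constants $c>0$ and $\Lambda$ depend only on $A$,
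and the $c_k$ are polynomials in $B$. Fix a base vector $B^0$ and define
polynomials $P_k$, vanishing at $B^0$, by
\begin{equation}\label{eq:ratio}
\frac{\NN_A(B)}{\NN_A(B^0)}\sim\gamma\,e^{P},\qquad
\gamma=z^{B-B^0},\qquad P=\sum_{k\ge1}P_k(B)h^k .
\end{equation}
Let $\Delta_vf(B)=f(B+v)-f(B)$ and $\xi_j=z_j/(1-z_j)$. Relation
\eqref{eq:contig} becomes
\begin{equation}\label{eq:Prec}
\Delta_{Ae_j}P=h(B_j+\hf A_{jj})+\log\bigl(1-\xi_j(e^{\Delta_{e_j}P}-1)\bigr).
\end{equation}

\begin{proposition}\label{prop:conditions}
Suppose that $\NN_A(B^0)$ and $\NN^*_A(B^0)$ are modular. If either $\NN_A(B)$ or
$\NN^*_A(B)$ is modular, then
\begin{equation}\label{eq:conditions}
\gamma\text{ lies in a cyclotomic field},\qquad P_1(B)\in\Q,\qquad
P_k(B)=0\quad(k\ge2).
\end{equation}
\end{proposition}

\begin{proof}
The coefficient of $h^k$ in \eqref{eq:Prec} expresses $L_jP_k$ in terms of
$P_1,\dots,P_{k-1}$, where $L_j=\Delta_{Ae_j}+\xi_j\Delta_{e_j}$. A polynomial
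killed by every $L_j$ is constant, because its top homogeneous part is killed by
the derivatives along the columns of the invertible matrix
$A+\operatorname{diag}(\xi)$. So \eqref{eq:Prec} and $P(B^0)=0$ determine $P$.

The Nahm point of $A^{-1}$ is $1-z$, and $(1-z)^{A^{-1}B}=z^B$. Hence
$\NN^*_A(B)/\NN^*_A(B^0)$ has an expansion of the form \eqref{eq:ratio} with the
same $\gamma$. By \eqref{eq:contigdual} and uniqueness, its polynomials are
$(-1)^kP_k$.

Now let $f$ be a modular function that is a power of $q$ times a Nahm sum. A
modular form on a finite-index subgroup with integral Fourier coefficients is a
form on a congruence subgroup \cite[Theorem~1.0.1]{CDT}. Applying this to $f$ times
a power of $\eta^{24}$ shows that $f$ has some level $N$. As $f$ has rational
coefficients, $f(-1/\tau)$ has coefficients in $\Q(e^{2\pi i/N})$
\cite[\S6.2]{Shimura}. Thus, at $q=e^{-h}$, we have
$f=c'e^{\Lambda'/h}(1+O(e^{-\delta/h}))$ with $c'\ne0$ cyclotomic and $\delta>0$.
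Compare the quotient of two such functions with \eqref{eq:ratio}.
\end{proof}

\section{The modular members of the family}\label{sec:modular}

Put $d_l=(l+2)a-l$. By Lemma~\ref{lem:lift}, Theorem~\ref{thm:transfer} and
induction, the constant $\kappa$ for the lift from $M_{l-1}(a)$ to $M_l(a)$ is
$\kappa_l=2d_l/d_{l-1}$. This proves that $M_s(a)$ is positive definite exactly
when $a>s/(s+2)$.

\subsection{The row $a=2$}
\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Here $\kappa_l=2(l+4)/(l+3)$. Applying Theorem~\ref{thm:transfer} $s$ times gives
\[
\FF_{s,x}=\Bigl(q^{1/8}\frac{J_2}{J_1^2}\Bigr)^s\sum_{n\ge0}\frac{q^{(n+x)^2/4}}{(q)_n}
\sum_{\rho_1,\dots,\rho_s}q^{\sum_l\kappa_l\rho_l^2/2}.
\]
The conditions on the inner sum are $\mu_1:=\kappa_1\rho_1\in\Z+(1-n-x)/2$ and
$\mu_l:=\kappa_l\rho_l-2\rho_{l-1}\in\Z$ for $l\ge2$. They give
$2(l+4)\rho_l=4\mu_1+\dots+(l+3)\mu_l$. For $x\in\Z$ the inner sum is therefore
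$\Theta_{s,1}$ if $n+x$ is even and $\Theta_{s,0}$ if it is odd. Split $n$ by
parity and use \eqref{eq:rogers}. Modularity follows because
$\eta(2\tau)^s\eta(\tau)^{-2s}\Theta_{s,\varepsilon}$ has weight zero.
\end{proof}

The sums $\NN_{M_s(2)}(B)$ in this row are modular by Lemma~\ref{lem:lift} and
\eqref{eq:seven}.

\subsection{The rows $a=\frac12$ and $a=1$}
By Lemma~\ref{lem:lift} and Corollary~\ref{cor:integral} it suffices to take
$s=1$. We write $\NN(x,y,\beta)$ and $\NN^*(x,y,\beta)$ for the two sums. The same
two results and \eqref{eq:seven} settle the entries with $y=\beta=0$.

Let $a=\frac12$. Use \eqref{eq:contig} with $j=2$, and then in rank one, to get
\[
\NN(\hf,-1,0)=\NN(\hf,0,0)+q^{-1/4}\NN(1,0,0)=q^{-1/4}\NN(0,0,0).
\]
The factor in Corollary~\ref{cor:integral} is the same for $x=0,\frac12,1$. So
\eqref{eq:contigdual} likewise gives $\NN^*(\frac12,-1,0)=q^{1/4}\NN^*(0,0,0)$.

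There remain the four entries with $a=1$ and $y=\frac12$. Put $p=q^{1/2}$.
Summing over $k$,
\[
\NN(x,\hf,\beta)=(-q^{1+\beta})_\infty\sum_{i,j\ge0}
\frac{q^{(i+j)^2+i^2+x(2i+j)}}{(q)_j}\,\mathsf b_i,\qquad
\mathsf b_i=\frac1{(q)_i(-q^{1+\beta})_i}.
\]
With $t=q^x$ and $c=-q^{x-\beta}$, the sequence $\mathsf b_n$ forms a Bailey pair
relative to $t$ with
\[
\mathsf a_n=\frac{(1-tq^{2n})(t)_n(c)_n}{(1-t)(q)_n(tq/c)_n}\,(t/c)^nq^{n^2},
\]
by the case $d\to\infty$ of \cite[(4.1)]{Slater51}; for $t=1$ take the limit. Two
applications of Bailey's lemma turn the double sum into
$\sum_{n\ge0}t^{2n}q^{2n^2}\mathsf a_n/(tq)_\infty$. By the triple product identity,
the four sums are, in the order of the table,
\[
\frac{(-q)_\infty J_{3,6}}{J_1},\qquad\frac{(-q)_\infty J_{1,6}}{J_1},\qquad
\frac{(-p)_\infty J_{5/2,6}}{J_1},\qquad\frac{(-p)_\infty J_{1/2,6}}{J_1}.
\]
All four are modular.

For the duals, $M_1(1)^{-1}=\left(\begin{smallmatrix}1&-1&-1\\-1&3/2&1\\-1&1&2\end{smallmatrix}\right)$,
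and $b=M_1(1)^{-1}B$ is in turn $(-\frac12,\frac12,1)$, $(\frac12,0,0)$, $(0,0,0)$
and $(0,\frac12,1)$. Summing over $i$ gives
\begin{equation}\label{eq:dualone}
\NN_{M_1(1)^{-1}}(b)=(-pq^{b_1})_\infty\sum_{j,k\ge0}
\frac{q^{j^2/4+k^2/2+(b_1+b_2)j+(b_1+b_3)k}(-pq^{-b_1})_{j+k}}{(q)_j(q)_k}.
\end{equation}
In the first two cases apply Lebesgue's identity
$\sum_kq^{k(k+1)/2}(z)_k/(q)_k=(-q)_\infty(zq;q^2)_\infty$. Apart from factors
$2(-q)_\infty^2$ and $(-q)_\infty^2$, it leaves the modular series
\begin{align*}
\sum_{j\ge0}\frac{q^{j^2/4}(-q)_j(-q^{j+2};q^2)_\infty}{(q)_j}
&=\frac1{J_1}\sum_{n\in\Z}q^{(3n^2+2n)/4},\\
\sum_{j\ge0}\frac{q^{(j^2+2j)/4}(-1)_j(-q^{j+1};q^2)_\infty}{(q)_j}
&=\frac1{J_1}\sum_{n\in\Z}q^{3n^2/4}.
\end{align*}
The parts of these two identities with $j$ even and $j$ odd are
\cite[(29), (28)]{Slater} and \cite[(48), (50)]{Slater}.

In the last two cases $b=(0,x/2,x)$ with $x\in\{0,1\}$. Expanding $(-pq^j)_k$ gives
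\[
\sum_{k\ge0}\frac{q^{k^2/2+xk}(-pq^j)_k}{(q)_k}
=(-p)_\infty\sum_{l\ge0}\frac{q^{l^2+(j+x)l}}{(q)_l(-p)_{l+x}}.
\]
With $m=2l+x$, the right side of \eqref{eq:dualone} becomes
\[
q^{-x/4}(-p)_\infty^2\sum_{\substack{j,m\ge0\\m\equiv x\ (2)}}
\frac{q^{(j+m)^2/4}(-p)_j}{(q)_j(-p;-p)_m}.
\]
Let $Z=\sqrt{-1}\,q^{1/4}$. Separating the parities of $j$ and $m$, the last sum is
a linear combination, with constant coefficients, of $U_\pm(Z)$ and $U_\pm(-Z)$,
where
\[
U_\pm(Z)=\sum_{j,m\ge0}\frac{(\pm1)^jZ^{(j+m)^2}(Z^2;Z^4)_j}{(Z^4;Z^4)_j(Z^2;Z^2)_m}
=(-Z;Z^2)_\infty\sum_{j\ge0}\frac{(\pm1)^jZ^{j^2}(Z;Z^2)_j}{(Z^4;Z^4)_j}.
\]
By \cite[(4), (25)]{Slater} at $-Z$,
\[
U_+(Z)=\frac{(-Z;Z^2)_\infty^2}{(-Z^2;Z^2)_\infty},\qquad
U_-(Z)=\frac1{(Z^4;Z^4)_\infty}\sum_{n\in\Z}Z^{3n^2}.
\]
Both become modular functions on multiplication by the same power $Z^{-1/6}$, so
the combination is modular. This proves that (iii) implies (i) and (ii).

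\section{The Nahm point and the reduction to small rank}\label{sec:point}

From now on we assume (i) or (ii). Define $w_l\in(0,1)$ by
\[
1-w_0=w_0^a,\qquad w_l^2=w_{l-1}(2-w_{l-1})=1-(1-w_{l-1})^2 .
\]
If $A$ has Nahm point $(w_{l-1},z')$, substitution shows that $\tilde A$ has Nahm
point $\bigl(w_l,\frac1{2-w_{l-1}},\frac1{1+w_l},z'\bigr)$. This describes the Nahm
point $z$ of $M_s(a)$. It generates $K_s$, where $K_l=\Q(w_0,\dots,w_l)$.

\begin{lemma}\label{lem:a}
One has $a\in\{\frac12,1,2\}$.
\end{lemma}

\begin{proof}
The Nahm point of a modular Nahm sum gives a torsion element of the Bloch group
\cite[Theorem~7.5]{CGZ}. Let $D$ be the Bloch--Wigner dilogarithm. Since
$D(1-t)=-D(t)$, either hypothesis gives $\sum_iD(z_i)=0$ under every embedding of
$K_s$. From $D(\frac1{1-t})=D(t)$ and $D(t^2)=2D(t)+2D(-t)$ we get, under every
embedding,
\[
D(w_l)+D\bigl(\tfrac1{1+w_l}\bigr)+D\bigl(\tfrac1{2-w_{l-1}}\bigr)
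=-\hf D\bigl((1-w_{l-1})^2\bigr)+D(w_{l-1}-1)=D(w_{l-1}).
\]
So $D$ vanishes at all conjugates of $w_0$. As $D$ vanishes only on the real line,
$w_0$ is totally real.

We finish as in the rank-one case of \cite{Zagier}. Suppose $a\ne1$, and let $m>n$
be its coprime numerator and denominator in some order. Then
$\{w_0,1-w_0\}=\{t^m,t^n\}$ for some $t\in(0,1)\cap\Q(w_0)$. The polynomial
$T^m+T^n-1$ has one positive root and at most one negative root. So $t$ is a
quadratic unit with a negative conjugate, and $t^2+kt=1$ for an integer $k\ge1$.
Now $1=t^m+t^n\le t^2+t\le1$ forces $(m,n)=(2,1)$.
\end{proof}

Take as $B^0$ the vector with $x=y_l=\beta_l=0$ for all $l$. By
Section~\ref{sec:modular}, Proposition~\ref{prop:conditions} applies. Thus
\eqref{eq:conditions} holds, with
\begin{equation}\label{eq:gamma}
\gamma=w_0^x\prod_{l=1}^s(2-w_{l-1})^{-y_l}(1+w_l)^{-\beta_l}.
\end{equation}
Let $\phi=(1+\sqrt5)/2$. Put $l_0=1$ if $a=1$, and $l_0=0$ otherwise. For
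$a=2,1,\frac12$ the number $w_{l_0}$ is $\phi^{-1}$, $\sqrt3/2$, $\phi^{-2}$
respectively. So $K_{l_0}$ is real quadratic, and the conjugate of $w_{l_0}$ is
$-\phi$, $-\sqrt3/2$, $\phi^2$ respectively.

\begin{lemma}\label{lem:tower}
For $l>l_0$ the extension $K_l/K_{l-1}$ is quadratic. Every totally real subfield
of $K_s$ lies in $K_{l_0}$.
\end{lemma}

\begin{proof}
Suppose $K_{l-1}$ has a real embedding that sends $w_{l-1}$ outside $[0,2]$, as it
does for $l=l_0+1$. This embedding makes $w_l^2$ negative. Hence $K_l/K_{l-1}$ is
quadratic, and the embedding has no real extension to $K_l$. The automorphism
$w_l\mapsto-w_l$ supplies the embedding for the next step.

Let $F\subset K_s$ be totally real, and let $l$ be minimal with $F\subset K_l$. If
$l>l_0$, then $K_l=K_{l-1}F$. Every extension of a real embedding of $K_{l-1}$
would then be real, which is false.
\end{proof}

\begin{lemma}\label{lem:independent}
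Let $a\in\{1,2\}$ and $l>l_0$. The numbers $u_l=\frac{1+w_l}{1-w_l}$ and
$u_l'=\frac{2+w_l}{2-w_l}$ are multiplicatively independent.
\end{lemma}

\begin{proof}
Since $1<u_l'<u_l$, a relation would read $u_l'=u_l^\theta$ with $\theta\in\Q$ and
$0<\theta<1$.

First let $l=l_0+1$. Away from $2$, the number $w_l$ is integral and
$1-w_l^2=(1-w_{l_0})^2$ is a unit, so $u_l$ is a unit. The norm of
$4-w_l^2=3+(1-w_{l_0})^2$ from $K_{l_0}$ is $31$ if $a=2$ and $313/16$ if $a=1$.
So some odd prime of $K_l$ divides one of $2\pm w_l$, and it cannot divide both.
Then $u_l'$ is not a unit there, a contradiction.

Now let $l\ge l_0+2$. By Lemma~\ref{lem:tower} we can extend the conjugation of
$K_{l_0}$ to $K_l$ so that each image $\hat w_m$ of $w_m$, $m\ge l_0$, has real part
at most $0$. The number $\hat w_{l_0+1}$ is purely imaginary, and
$|\hat w_{l_0+1}|^2>2$. If $\hat w_m$ is not real and $|\hat w_m|^2>2$, then
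$\hat w_{m+1}^2=1-(1-\hat w_m)^2$ is not real and
$|\hat w_{m+1}|^2\ge2|\hat w_m|>2$. Hence $w=\hat w_l$ has
$\operatorname{Re}w\ne0$ and $|w|^2>2$. For such $w$ the quantity
\[
\Bigl|\,\log\Bigl|\frac{c+w}{c-w}\Bigr|\,\Bigr|
=\operatorname{artanh}\frac{2c\,|\operatorname{Re}w|}{c^2+|w|^2}
\]
is larger for $c=2$ than for $c=1$. This contradicts $\theta<1$.
\end{proof}

\begin{proposition}[Reduction of the rank]\label{prop:descent}
One has $\beta_l=0$ for $l>l_0$ and $y_l=0$ for $l>l_0+1$. Also $\gamma^2$ is a
totally positive element of $K_{l_0}$.
\end{proposition}

\begin{proof}
The real cyclotomic number $\gamma$ is totally real. Let $N$ clear the
denominators of the exponents in \eqref{eq:gamma}. Then $\gamma^N\in K_{l_0}$ by
Lemma~\ref{lem:tower}. The conjugates of $\gamma$ over $K_{l_0}$ are therefore
among $\pm\gamma$, which gives the last assertion.

Set $y_{s+1}=0$. We show that $\beta_l=y_{l+1}=0$ for $l=s,s-1,\dots,l_0+1$ in turn.
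At step $l$, the number $\gamma^N$ is an element of $K_{l-1}$ times
$(2-w_l)^{-Ny_{l+1}}(1+w_l)^{-N\beta_l}$. Invariance under $w_l\mapsto-w_l$ gives
$u_l^{N\beta_l}=(u_l')^{Ny_{l+1}}$. For $l=s$ use $u_s>1$. For $l<s$ we have
$a\ne\frac12$, and Lemma~\ref{lem:independent} applies.
\end{proof}

By Lemma~\ref{lem:lift}, removing a top level with $y_s=\beta_s=0$ changes neither
$\gamma$ nor the values $P_k(B)$. It remains to solve \eqref{eq:conditions} in two
situations: $a\ne1$, $s=1$, $\beta=0$; and $a=1$, $s=2$, $\beta_2=0$. In the second
we put $\sigma=-y_2$. The case $a=1$, $s=1$ is included in it as $\sigma=0$.

\begin{lemma}\label{lem:integrality}
If $a=2$, then $2y\in\Z$. If $a=1$, then $\sigma,2x,2y,2\beta\in\Z$.
\end{lemma}

\begin{proof}
For $a=2$ we have $\gamma^2=\phi^{2y-2x}5^{-y}\in\Q(\sqrt5)$; take the valuation at
$\sqrt5$. For $a=1$,
\[
\gamma=2^{y-x+\beta-\sigma}\,3^{-y}(2+\sqrt3)^{-\beta}(4-\sqrt3)^\sigma .
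\]
Since $\Q(\sqrt3,\gamma)$ is Galois over $\Q$, the norm
$2^{4(y-x+\beta-\sigma)}3^{-4y}13^{2\sigma}$ of $\gamma^2$ is a square in
$\Q(\sqrt3)$. Hence $\sigma$, $4y$ and $2(y-x+\beta)$ are integers. It follows that
$(2+\sqrt3)^{2\beta}\in\Q(\sqrt3)$. As $2+\sqrt3$ is the fundamental unit,
$2\beta\in\Z$. Total positivity of $\gamma^2$ now gives $2y\in\Z$, and so $2x\in\Z$.
\end{proof}

\section{The coefficient equations in rank three}\label{sec:three}

Let $s=1$ and $P=P(x,y,\beta)$. Consider \eqref{eq:contig} in rank one, and in rank
three with $j=2$ and $j=3$. Each of these three relations takes the form
$e^{U}=1-\varpi+\varpi e^{V}$, with the following data. In the first row
$y=\beta=0$.
\begin{center}
\begin{tabular}{lll}
\toprule
$U$&$V$&$\varpi$\\
\midrule
$P(x+1,0,0)-P$&$P(x+a,0,0)-P-h(x+\frac a2)$&$1-1/w_0$\\[2pt]
$P(x,y-1,\beta)-P$&$P(x+a,y,\beta)-P-h(x+y-1+\frac a2)$&$(1-w_0)/(2-w_0)$\\[2pt]
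$P(x,y,\beta-1)-P$&$P(x+\frac12,y-\frac12,\beta)-P-h\beta$&$w_1/(1+w_1)$\\
\bottomrule
\end{tabular}
\end{center}
The coefficients of $h$ and $h^2$ satisfy
\begin{equation}\label{eq:UV}
U_1=\varpi V_1,\qquad U_2=\varpi V_2+\hf\varpi(1-\varpi)V_1^2 .
\end{equation}
Together with $P(0,0,0)=0$, the three rows successively determine the polynomials
$P_k$ on the line $y=\beta=0$, on the plane $\beta=0$, and everywhere. Each formula
for $P_1$ or $P_2$ below is therefore proved by substitution in \eqref{eq:UV}.

\subsection{The case $a=2$}
On $\beta=0$,
\[
100P_1=5(5x^2-2xy+7y^2-x-3y)-\sqrt5\,(5x^2-10xy+11y^2-5x-3y).
\]
So $P_1\in\Q$ means $5(2x-2y-1)^2=5+32y-24y^2$. Since $2y\in\Z$, the right side is
nonnegative only for $y=0,\frac12,1$, where it equals $5,15,13$. Only the first is
five times a rational square. Hence $y=0$ and $x\in\{0,1\}$.

\subsection{The case $a=\frac12$}
Put $u=2x$. On $\beta=0$,
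\[
20P_1=u+20uy-10y^2-34y+\sqrt5\,\Gamma_1,\qquad150P_2=3\Gamma_2+\sqrt5\,\Gamma_3,
\]
where
\begin{align*}
\Gamma_1&=u^2-8uy+6y^2-u+14y,\\
\Gamma_2&=25y(u-2y)^2-u^2-157uy+364y^2+u+296y,\\
\Gamma_3&=-u^3-33u^2y+132uy^2-136y^3+\tfrac32u^2+213uy-486y^2-\hf u-398y .
\end{align*}
We need $\Gamma_1=\Gamma_2=0$. If $y=0$, then $u\in\{0,1\}$. Otherwise put
$t=u-2y$. From $\Gamma_1+\Gamma_2=5y(5t^2-33t+62+8y)$ we get
$8y=-(5t^2-33t+62)$, and then
\[
32\Gamma_1=-(t-3)(75t^3-845t^2+3328t-4836).
\]
The cubic is Eisenstein at $13$. So $t=3$ and $(x,y)=(\frac12,-1)$.

\subsection{The case $a=1$, $\sigma=0$}
Put $X=x-\beta$. Then
\begin{align}
36P_1&=9X^2+6Xy+5y^2-4y+36X\beta+15\beta^2-4\sqrt3\,\beta(3X-y-1),\label{eq:P1}\\
2592P_2&=-108X^3+36X^2y-132Xy^2-52y^3+192Xy+64y^2+27X-19y\label{eq:P2}\\
&\quad-48\beta^2(3X+y+1)-2\sqrt3\,\beta(72X^2+40y^2+36\beta^2-36X-44y+3).\notag
\end{align}

Suppose $\beta\ne0$. The coefficients of $\sqrt3$ give $y=3X-1$ and
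$12\beta^2=-144X^2+136X-29$. The rational part of \eqref{eq:P2} is then
$3(2X-1)(144X^2+80X-45)$. The quadratic factor has discriminant $64\cdot505$, which
is not a square. Hence $X=y=\frac12$ and $\beta=\pm\frac12$. These are the last two
entries of the row $a=1$.

Suppose $\beta=0$. By Lemma~\ref{lem:integrality}, $S=6x+2y$ and $Y=2y$ are
integers, and $S\equiv Y\pmod3$. The equation $P_2=0$ reads
\[
SW=-28Y,\qquad W=(S-2Y)^2+12Y^2-32Y-9 .
\]
If $Y=0$, then $x\in\{0,\pm\frac12\}$. If $Y\ne0$, then $S\ne0$ and $|W|\le28|Y|$,
which fails for $Y<0$. If $Y\ge3$, then $W>0$ and so $S<0$. For $Y\ge4$ this gives
$W\ge16Y^2-28Y-8>28Y$. For $Y=3$ it gives $S\le-3$ and $|SW|\ge252>84$. For $Y=2$
the equation $S^3-8S^2-9S+56=0$ has no solution modulo $3$. For $Y=1$ it is
$(S-1)(S-7)(S+4)=0$, and the congruence leaves $S=1,7$. These give $y=\frac12$ and
$x\in\{0,1\}$.

\section{The $13$-adic obstruction in rank five}\label{sec:five}

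Only the case $a=1$, $\sigma\ne0$ is left. In this section $A=M_1(1)$, the vector
$B\in\Q^3$ has coordinates $(x,y,\beta)$, and $P$ is the rank-three series. We write
$\hat P$ for the rank-five series at $\tilde B-\sigma e_2$. By
\eqref{eq:conditions}, $\hat P=Ch$ with $C\in\Q$.

Let $v$ be the valuation of $\Q(\sqrt3)$ at either prime above
$13=(4-\sqrt3)(4+\sqrt3)$, with $v(13)=1$. The completion is $\Q_{13}$, and
$v(m!)\le(m-1)/12$ for $m\ge1$.

\begin{lemma}\label{lem:denominators}
The polynomial $P_k$ has degree at most $k+1$ and coefficients in $\Q(\sqrt3)$. Its
values on $\Z_{13}^3$ have valuation at least $-(k-1)/12$.
\end{lemma}

\begin{proof}
Here $\xi=(3+2\sqrt3,\,2,\,2/\sqrt3)$ is $v$-integral, and
$\det(A+\operatorname{diag}\xi)=12\sqrt3(2+\sqrt3)$ is a $v$-unit. The entries of
$A$ are nonnegative integers. So the operators $L_j$ are polynomials in the
$\Delta_{e_i}$ with $v$-integral coefficients, no constant term, and linear part
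$A+\operatorname{diag}\xi$. By the formal inverse function theorem, each
$\Delta_{e_i}$ is a power series in the $L_j$ with $v$-integral coefficients in
$\Q(\sqrt3)$ and no constant term. On any polynomial this series terminates.

Now $L_jP_1=B_j+A_{jj}/2$. For $k\ge2$, \eqref{eq:Prec} writes $L_jP_k$ as a
$\Z[\xi_j]$-combination of terms
\[
\frac1{m!}\,\Delta_{e_j}P_{k_1}\cdots\Delta_{e_j}P_{k_m},\qquad
m\ge2,\quad k_1+\dots+k_m=k .
\]
By induction these have degree at most $k$, and values of valuation at least
$-(m-1)/12-(k-m)/12=-(k-1)/12$. The same then holds for each $\Delta_{e_i}P_k$. The
lemma follows, because $P_k(B^0)=0$ and $B^0+\Z^3$ is dense in $\Z_{13}^3$.
\end{proof}

\begin{proposition}\label{prop:sigma}
One has $\sigma\in\{0,1\}$.
\end{proposition}

\begin{proof}
We first express $e^{\hat P}$ through $P$. Let
$\varpi=(1-w_1)/(2-w_1)=(2-\sqrt3)/(4-\sqrt3)$. For $\sigma\ge0$,
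\eqref{eq:binomial} gives
\[
e^{\hat P}=\sum_{l=0}^\sigma\binom\sigma l\varpi^l(1-\varpi)^{\sigma-l}e^{R(l)},
\]
where $R=\sum_{k\ge1}R_k(l)h^k$ is
\[
P(B+lAe_1)-h\Bigl(\tbinom l2-\sigma l+2l^2+2xl\Bigr)
+\sum_{k\ge1}\frac{\mathrm B_kh^k}{k\cdot k!}\sum_{m=1}^l\bigl((\sigma-m+1)^k-m^k\bigr).
\]
The last sum is the logarithm of $\qb\sigma l/\binom\sigma l$, and the $\mathrm B_k$
are the Bernoulli numbers, with $\mathrm B_1=-\frac12$. Each $R_k$ is a polynomial in
$l$ and $\sigma$, of degree at most $k+1$ in $l$. Write
$l^{\underline j}=l(l-1)\cdots(l-j+1)$ and
$[h^k]e^{R(l)}=\sum_{j\le2k}g_{k,j}\,l^{\underline j}$. Then
\begin{equation}\label{eq:moments}
[h^k]\,e^{\hat P}=\sum_{j=0}^{2k}g_{k,j}\,\sigma^{\underline j}\,\varpi^j .
\end{equation}
Both sides are polynomials in $\sigma$, so this holds for negative $\sigma$ too.

Next we bound the $g_{k,j}$. We claim that the coefficients of $R_k(l)$ have
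valuation at least $-(k-1)/2$. For a polynomial of degree at most $k+1$, passing
from its values on $\Z$ to its coefficients loses at most $v((k+1)!)$. By
Lemmas~\ref{lem:integrality} and~\ref{lem:denominators}, the term $P_k(B+lAe_1)$
thus has integral coefficients for $k=1$, and coefficients of valuation at least
$-(2k-1)/12$ for $k\ge2$. By the von Staudt--Clausen theorem, the Bernoulli term
has integral coefficients for $k\le11$, and coefficients of valuation at least
$-1-k/4$ for $k\ge12$. This proves the claim.

By \eqref{eq:P1}, the coefficient of $l^2$ in $R_1$ is the $v$-unit
$-(1+\sqrt3)/3$. The polynomial $[h^k]e^R$ is the sum of the products
$\prod_iR_i^{m_i}/m_i!$ with $\sum_i im_i=k$. Such a product has degree at most
$2k-\sum_i(i-1)m_i$, and $\prod_im_i!$ divides $k!$. Hence
\begin{equation}\label{eq:gbound}
v(g_{k,2k})=-v(k!),\qquad v(g_{k,2k-d})\ge-v(k!)-d/2\quad(1\le d\le2k).
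\end{equation}

The left side of \eqref{eq:moments} is $C^k/k!$. At the prime $4+\sqrt3$ both
$\varpi$ and $R_1$ are integral, so the case $k=1$ shows that the rational number
$C$ is $13$-integral. From now on let $v$ belong to $4-\sqrt3$, so that
$v(\varpi)=-1$.

Suppose $\sigma\notin\{0,1\}$, and let $\varepsilon\in\{0,1\}$ have the parity of
$\sigma$. If $\sigma\ge2$, put $n=\varepsilon$. If $\sigma<0$, put
$n=\varepsilon-2\cdot13^M$, with $M$ so large that $n<\sigma$. Let
$k=(\sigma-n)/2\ge1$. In both cases $v(n+i)=v(\varepsilon+i)$ for $1\le i\le2k$; in
the second this holds because $0<\varepsilon+i<2\cdot13^M$. Therefore
\[
v\bigl(\sigma^{\underline{2k}}/\sigma^{\underline{2k-d}}\bigr)
=v\bigl((n+1)\cdots(n+d)\bigr)=v\bigl((d+\varepsilon)!\bigr)\le d/12
\qquad(1\le d\le2k).
\]
By \eqref{eq:gbound}, the valuation of the term $j=2k-d$ in \eqref{eq:moments}
exceeds that of the term $j=2k$ by at least $d-d/2-d/12>0$. So the sum has the
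valuation of its last term, which is at most $-v(k!)+k/6-2k$. This contradicts
$v(C^k/k!)\ge-v(k!)$.
\end{proof}

\begin{proposition}\label{prop:sigmaone}
One has $\sigma\ne1$.
\end{proposition}

\begin{proof}
For $\sigma=1$, relation \eqref{eq:contig} turns the sum in \eqref{eq:binomial} into
$(1+q^{-1})\NN_A(B)-q^{-1}\NN_A(B+e_1)$. Put $\theta=w_1/(2-w_1)=(3+4\sqrt3)/13$ and
$F=\Delta_{e_1}P_1+\frac12$. Then
\[
e^{\hat P-P-h/2}=(1+\theta)\cosh(h/2)-\theta e^{h/2+\Delta_{e_1}P},
\]
and so
\[
\hat P_1=P_1+\hf-\theta F,\qquad
\hat P_2=P_2+\tfrac18(1+\theta)-\theta\Delta_{e_1}P_2-\hf\theta(1+\theta)F^2 .
\]
The shift by $e_1$ sends $(X,y)$ to $(X+\frac12,y-\frac12)$. With $r=3X-y$,
formulas \eqref{eq:P1} and \eqref{eq:P2} give $18F=r+11+(9-4\sqrt3)\beta$ and
\[
2592\,\Delta_{e_1}P_2=-20r^2+16ry+48y^2-76r-8y-37-48\beta^2-16\sqrt3\,\beta(3r-2y+4).
\]
The condition $\hat P_1\in\Q$ becomes $(26\beta+4)(26r-2)=-1152$. Both $2\beta$ and
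$2r$ are integers. The divisors of $1152$ congruent to $4$ modulo $13$ are
$4,576,-9,-48$, so there are four pairs $(\beta,r)$. For each we list the
coefficient of $\sqrt3$ in $169\cdot2592\,\hat P_2$.
\begin{center}
\begin{tabular}{ll}
\toprule
$(\beta,r)$&coefficient of $\sqrt3$\\
\midrule
$(0,-11)$&$-52(48y^2-184y-1945)$\\
$(22,0)$&$-7488(48y^2-52y+17965)$\\
$(-\frac12,5)$&$936(6y^2+y+25)$\\
$(-2,1)$&$624(48y^2-40y+143)$\\
\bottomrule
\end{tabular}
\end{center}
The first quadratic has discriminant $256\cdot37\cdot43$, and the others have no
real root. So $\hat P_2\ne0$ for every rational $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:modular} shows that (iii) implies (i) and (ii). Assume (i) or (ii).
Lemma~\ref{lem:a} restricts $a$. Propositions~\ref{prop:descent}, \ref{prop:sigma}
and~\ref{prop:sigmaone} give $y_l=\beta_l=0$ for $l\ge2$. Section~\ref{sec:three}
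then places $(x,y,\beta)$ in the table.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{The affine family}
Goswami's series $\FF_t$ is $\FF_{1,t}$ at $q^5$, up to a power of $q$. He shows
that $\FF_t\in\Z[q,q^{-1}]\FF_0+\Z[q,q^{-1}]\FF_1$ for all $t\in\Z$, and calls these
series modular in that wider sense \cite[Corollary~1.2]{Goswami}. For modularity in
the sense of Nahm's problem, Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Let $b\in\Q^3$. The series
\[
\sum_{i,j,k\ge0}\frac{q^{\frac32i^2+\frac72j^2+4k^2-4ij-3ik+4jk+b_1i+b_2j+b_3k}}
{(q^5;q^5)_i(q^5;q^5)_j(q^5;q^5)_k}
\]
is modular if and only if $b=(\frac12,-\frac32,2)$ or $b=(\frac52,-\frac52,0)$. In
particular $\FF_t$ is modular only for $t=0,1$.
\end{corollary}

\subsection{Other starting matrices}
Suppose that $\NN_A(B)$ and $\NN^*_A(B)$ are modular, and that the first row of
$A^{-1}$ is integral with first entry $1$. By Lemma~\ref{lem:lift} and
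Corollary~\ref{cor:integral}, every iterated lift of $(A,B)$ is positive definite,
is modular, and has a modular dual. For instance,
$A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $B=0$ satisfy the
hypotheses \cite{Wang2}, and so give such pairs in every even rank. We do not
classify the linear terms for these matrices.

\begin{thebibliography}{99}

\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded
denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025), 627--702.

\bibitem{CGZ} F. Calegari, S. Garoufalidis and D. Zagier, \emph{Bloch groups,
algebraic $K$-theory, units, and Nahm's conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er.
(4) \textbf{56} (2023), 383--426.

\bibitem{CW} Z. Cao and L. Wang, \emph{Some new modular Nahm sums of ranks 3 and 4},
arXiv:2606.13590.

\bibitem{Goswami} A. Goswami, \emph{Machine-guided recurrence boundary theory for
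Nahm sums}, arXiv:2608.08347.

\bibitem{HB2} C. Hakimoglu-Brown, \emph{A complete classification of modular Nahm
sums of rank two}, arXiv:2611.12868.

\bibitem{HBsym} C. Hakimoglu-Brown, \emph{A degree-three bound for rank-two
symmetrizable Nahm sums}, arXiv:2612.06545.

\bibitem{HB3} C. Hakimoglu-Brown, \emph{Exceptional families and finiteness for
modular Nahm sums of rank three}, arXiv:2612.29782.

\bibitem{SW} C. Shi and L. Wang, \emph{Nahm sums dual to Zagier's rank three examples
and related identities}, arXiv:2607.23257.

\bibitem{Shimura} G. Shimura, \emph{Introduction to the Arithmetic Theory of
Automorphic Functions}, Princeton University Press, 1971.

\bibitem{Slater51} L. J. Slater, \emph{A new proof of Rogers's transformations of
infinite series}, Proc. London Math. Soc. (2) \textbf{53} (1951), 460--475.

\bibitem{Slater} L. J. Slater, \emph{Further identities of the Rogers--Ramanujan
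type}, Proc. London Math. Soc. (2) \textbf{54} (1952), 147--167.

\bibitem{VZ} M. Vlasenko and S. Zwegers, \emph{Nahm's conjecture: asymptotic
computations and counterexamples}, Commun. Number Theory Phys. \textbf{5} (2011),
617--642.

\bibitem{Wang2} L. Wang, \emph{Identities on Zagier's rank two examples for Nahm's
problem}, arXiv:2210.10748.

\bibitem{Wang} L. Wang, \emph{Explicit forms and proofs of Zagier's rank three
examples for Nahm's problem}, arXiv:2211.04375.

\bibitem{Zagier} D. Zagier, \emph{The dilogarithm function}, in: Frontiers in Number
Theory, Physics, and Geometry II, Springer, 2007, 3--65.

\end{thebibliography}

\end{document}
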